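\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{url}

\newcommand{\buchi}{B\"uchi\xspace}
\newcommand{\konig}{K\H{o}nig\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\half}{{\ast}}
\newcommand{\sm}{\setminus}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\prho}{\hat\rho}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\neph}{neph}
\DeclareMathOperator{\unc}{unc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Chains of Subsets for \buchi Word Automata,\\
with a Short Proof of Determinization}
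\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every \buchi automaton with $n$ states is equivalent to a deterministic Rabin
automaton with $n^{O(n)}$ states. The known proofs of this theorem reason about
trees: either the trees that serve as states in Safra's construction, or an
infinite tree of runs, such as the profile tree of Fogarty, Kupferman, Vardi, and
Wilke. In both cases the sets being tracked lose states to one another, and the
proof has to account for these exchanges.

We give a proof in which every tracked set follows the ordinary subset
construction. The sets form a chain under inclusion, and at each step one new set
is inserted between any two neighbors. A word is accepted exactly when some
tracked set coincides infinitely often with the set inserted just below it. Each
direction of this equivalence takes one paragraph, and the only outside tool is
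\konig's Lemma. Listing the chain by age yields a deterministic parity automaton
with at most $3(2n+1)(n!)^2$ states. The same equivalence proves the correctness
and the size bound of the profile-tree construction itself.
\end{abstract}

\section{Introduction}

Automata on infinite words go back to \buchi's decision procedure for the monadic
second-order theory of one successor \cite{Buc62}. A \buchi automaton accepts a
word if one of its runs on that word returns to an accepting state again and
again. Applications such as reactive synthesis call for an automaton with a single
run on each word. On finite words the subset construction provides one
\cite{RS59}. On infinite words it does not, and a richer acceptance condition is
unavoidable \cite{Lan69}.

McNaughton proved that determinization is possible \cite{McN66}, and Safra showed
that $n^{O(n)}$ states suffice \cite{Saf88}, which is optimal up to the constant
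in the exponent \cite{Lod99}. Safra's states are trees of subsets. Piterman
obtained a parity condition by renaming their nodes dynamically \cite{Pit07}, and
Schewe bounded the number of the resulting trees by $O((n!)^2)$ \cite{Sch09}. A
second family of constructions, begun by Muller and Schupp \cite{MS95} and
developed by K\"ahler and Wilke \cite{KW08}, arranges the runs on a word in an
infinite binary tree of bounded width and searches this tree for an accepting
branch. Fogarty, Kupferman, Vardi, and Wilke \cite{FKVW13} derived such a tree
from the \emph{profiles} of runs. Their main theorem states that an automaton
$D^R(\A)$, whose states are sets with two preorders, is equivalent to the given
automaton $\A$ and has $n^{O(n)}$ states. Later members of this family include the
modular construction of Fisman and Lustig \cite{FL15}, the \emph{ranked slices} of
L\"oding and Pirogov \cite{LP19}, and the binary trees of Dekker, Kloibhofer,
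Marti, and Venema \cite{DKMV23}.

Both families keep certain sets of states disjoint, so that a state reached from
two of them has to be withdrawn from one. A proof for Safra trees must maintain
the tree invariants through a sequence of such operations, and must trace an
accepting run as it moves from node to node. A proof in the second family must
show that the withdrawals leave an accepting branch in the infinite tree, and then
that markers, which jump between branches as finite subtrees die, detect that
branch.

In this paper we use nested sets in place of disjoint ones, and no state is ever
withdrawn. Write $X\sigma$ for the set of $\sigma$-successors of $X$, and $F$ for
the set of accepting states. On reading $\sigma$, we replace each member $X$ of a
chain by $X\sigma$, and for each two neighbors $Y\subsetneq X$ we add the set
\[
  Y\sigma\cup(X\sigma\cap F).
\]
If this set equals $X\sigma$, we call $X$ \emph{green}. Theorem~\ref{thm:threads}
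says that a word is accepted iff one of the subset constructions started in this
way is green infinitely often. Its proof uses no tree of subsets, no order on
runs, and no analysis of dying branches. Since subset constructions that meet stay
together, what remains is to list them by age and delete repetitions. This gives
the determinization theorem in Section~\ref{sec:construction}. In
Section~\ref{sec:profile} we show that $D^R(\A)$ maintains the same list in another
notation, which proves the theorem of \cite{FKVW13} for their own automaton. No
result of any earlier determinization paper is used.

Our contribution is the proof, and we claim neither a new automaton nor a new
bound. The closest earlier work is \cite{LP19}. Our lists are the ranked slices of
that paper, with each set replaced by its union with the sets to its left, and the
transitions agree up to the order of the new entries. There, correctness is
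derived from a more general construction, and the size bound from a bijection with
ranked Safra trees. The splitting of successors into accepting and non-accepting
ones comes from \cite{MS95,KW08}. Running copies of a deterministic process and
retiring the younger of two that meet is an idea going back to McNaughton
\cite{McN66}. Turning positions in a list into priorities is Piterman's technique
\cite{Pit07}, which we use in the form that Esparza, K\v{r}et\'insk\'y, Raskin, and
Sickert gave it for limit-deterministic automata \cite{EKRS17}.

\section{Preliminaries}

We begin by fixing notation for chains and for automata.

\subsection{Chains of Sets}

A \emph{chain} over a finite set $Q$ is a family $\C$ of subsets of $Q$ that
contains $\emptyset$ and is totally ordered by inclusion. For a nonempty
$X\in\C$, let $X^-$ be the largest member of $\C$ strictly contained in $X$, and
let $\cell(X)=X\sm X^-$ be the \emph{cell} of $X$. Cells are nonempty, and they
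partition the largest member of $\C$. Both notations depend on $\C$, which will be
clear from the context.

\subsection{$\omega$-Automata}

A \emph{nondeterministic \buchi automaton} (NBW) is a tuple
$\A=\zug{\Sigma,Q,Q^{in},\rho,F}$ with finite alphabet $\Sigma$, finite state set
$Q$, subsets $Q^{in},F\subseteq Q$, and transition function
$\rho\colon Q\times\Sigma\to 2^Q$. For $X\subseteq Q$ we write
$X\sigma=\bigcup_{q\in X}\rho(q,\sigma)$. This operation preserves unions and
inclusions. A \emph{run} on $w=\sigma_0\sigma_1\cdots$ is a sequence
$r_0,r_1,\ldots$ with $r_0\in Q^{in}$ and $r_{i+1}\in\rho(r_i,\sigma_i)$. It is
\emph{accepting} if $r_i\in F$ for infinitely many $i$. The language $L(\A)$
consists of the words that have an accepting run.

A deterministic automaton has one initial state, and one successor for each state
and letter. In a deterministic \emph{parity} automaton (DPW) each state has an
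integer priority, and a run accepts if the least priority it sees infinitely often
is even. A deterministic \emph{Rabin} automaton (DRW) has pairs $\zug{G_j,B_j}$ of
sets of states, and a run accepts if, for some $j$, it visits $G_j$ infinitely
often and $B_j$ finitely often.

From now on $\A$ is an NBW with $n\ge1$ states, and $w=\sigma_0\sigma_1\cdots$ is an
infinite word. We use \konig's Lemma in the following form.

\begin{lemma}\label{lem:konig}
Let $D_s,D_{s+1},\ldots$ be nonempty sets with
$D_s\subseteq Q^{in}\sigma_0\cdots\sigma_{s-1}$ and $D_{i+1}\subseteq D_i\sigma_i$
for all $i\ge s$. Then $\A$ has a run $r$ on $w$ with $r_i\in D_i$ for all
$i\ge s$.
\end{lemma}
\begin{proof}
Choosing predecessors backwards from a state of $D_i$, for any $i\geq s$, gives
arbitrarily long finite runs that obey the constraint. The finite runs that obey
it thus form an infinite, finitely branching tree, which has an infinite branch.
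\end{proof}

\section{From Subsets to Threads}\label{sec:threads}

In this section we attach a chain to each prefix of $w$, and read acceptance off
the subset constructions that run through these chains.

\subsection{Successors of Chains}

\begin{definition}
Let $\C$ be a chain over $Q$ and $\sigma\in\Sigma$. For a nonempty $X\in\C$, the
\emph{image} of $X$ is $X\sigma$ and the \emph{half-image} of $X$ is
\[
   X\half\sigma \;=\; X^-\sigma\,\cup\,(X\sigma\cap F).
\]
We call $X$ \emph{green on $\sigma$} if $X\half\sigma=X\sigma$. The empty set is
its own image and is never green. The \emph{successor} $\C\sigma$ consists of all
images and half-images of members of $\C$.
\end{definition}

If the members of $\C$ are $\emptyset\subsetneq Z_1\subsetneq\dots\subsetneq Z_k$,
then those of $\C\sigma$ are, possibly with repetitions,
\begin{equation}\label{eq:chain}
  \emptyset\;\subseteq\; Z_1\half\sigma\;\subseteq\; Z_1\sigma\;\subseteq\;
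  Z_2\half\sigma\;\subseteq\; Z_2\sigma\;\subseteq\;\cdots\;\subseteq\;
  Z_k\half\sigma\;\subseteq\; Z_k\sigma .
\end{equation}
So $\C\sigma$ is a chain, and $X\half\sigma$ is its only member that can lie
strictly between $X^-\sigma$ and $X\sigma$.

\subsection{Threads}

Let $\C_0=\{\emptyset,Q^{in}\}$ and $\C_{i+1}=\C_i\sigma_i$. We refer to $i$ as the
\emph{level}. The largest member of $\C_i$ is $Q^{in}\sigma_0\cdots\sigma_{i-1}$.
Each $X_s\in\C_s$ starts a \emph{thread} $X=(X_s,X_{s+1},\ldots)$, given by
$X_{i+1}=X_i\sigma_i$. Note that $X_i\in\C_i$, and that an inclusion or equality
between two threads on one level persists on all later levels. The thread is
\emph{green on level $i$} if $X_i$, as a member of $\C_i$, is green on $\sigma_i$.
A thread that is green infinitely often is never empty.

\begin{example}\label{ex:threads}
Let $\B$ have initial state $q$, accepting state $p$, and the transitions
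$q\xrightarrow{a,b}q$, $q\xrightarrow{a}p$, and $p\xrightarrow{a}p$. It accepts the
words with finitely many $b$'s. The chain after a letter $a$ is
$\{\emptyset,\{p\},\{p,q\}\}$, and after a letter $b$ it is $\{\emptyset,\{q\}\}$.
The thread started by $\{q\}$ is never green. A thread started by $\{p\}$ is green
as long as the letter $a$ is read, and the next $b$ empties it.
\end{example}

Theorem~\ref{thm:threads} is the heart of the paper. In one direction we take a
smallest thread that contains an accepting run. In the other we take, on each
level, the smallest set whose thread catches up with a given one.

\begin{theorem}\label{thm:threads}
$\A$ accepts $w$ iff some thread is green infinitely often.
\end{theorem}
\begin{proof}
Let $r$ be an accepting run. A thread $X$ \emph{carries} $r$ if $r_i\in X_i$ for
some $i$, and hence for all later $i$. The thread started by $Q^{in}$ carries $r$.
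Among the threads that do, choose $X$ with the least value of $\liminf_i|X_i|$. Let
$i$ be any of the infinitely many levels with $r_i\in X_i$ and $r_{i+1}\in F$. The
thread $Z$ started by $Z_{i+1}=X_i\half\sigma_i$ carries $r$ and is contained in
$X$. By the choice of $X$ the inclusion cannot be strict forever, so there is a
least $j\ge i$ with $Z_{j+1}=X_{j+1}$. Now $Z_{j+1}\subseteq X_j\half\sigma_j$: this
holds by definition if $j=i$, and because $Z_j\subseteq X_j^-$ if $j>i$. Hence $X$
is green on level $j\ge i$. As $i$ was arbitrarily large, $X$ is green infinitely
often.

Conversely, let $X$ start on level $s$ and be green infinitely often. For $i\ge s$,
say that a member of $\C_i$ \emph{covers} $X$ if the thread it starts eventually
contains $X$. This holds for $X_i$, fails for $\emptyset$, and passes to larger
members. Let $M_i$ be the least member of $\C_i$ that covers $X$. Then
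$M_i\sigma_i$ covers $X$ and $M_i^-\sigma_i$ does not, so
\[
   M_i^-\sigma_i\;\subsetneq\; M_{i+1}\;\subseteq\; M_i\sigma_i .
\]
It follows that
$\cell(M_{i+1})\subseteq M_i\sigma_i\sm M_i^-\sigma_i\subseteq\cell(M_i)\sigma_i$,
and Lemma~\ref{lem:konig} gives a run $r$ with $r_i\in\cell(M_i)$ for all $i\ge s$.
It also follows, by \eqref{eq:chain}, that $M_{i+1}$ is $M_i\half\sigma_i$ or
$M_i\sigma_i$. Whenever $M_{i+1}=M_i\half\sigma_i$, we have
$r_{i+1}\in (M_i\half\sigma_i)\sm M_i^-\sigma_i\subseteq F$. So if $r$ were not
accepting, we would have $M_{i+1}=M_i\sigma_i\neq M_i\half\sigma_i$ for all large
$i$, and these sets $M_i$ would form a thread that is never green. This thread is
contained in $X$ and eventually contains $X$, so it eventually equals $X$, a
contradiction. Thus $r$ is accepting.
\end{proof}

\section{A Determinization Construction}\label{sec:construction}

In this section we check the condition of Theorem~\ref{thm:threads}
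deterministically, by keeping the members of the chain in order of age.

\subsection{Ordering a Chain}

\begin{definition}
A \emph{list} is an enumeration $\Lambda=(\Lambda[0],\ldots,\Lambda[k])$, without
repetitions, of a chain over $Q$, in which $\Lambda[0]=\emptyset$. Its
\emph{successor} $\Lambda\sigma$ is obtained from the sequence
\[
   \Lambda[0]\sigma,\ \ldots,\ \Lambda[k]\sigma,\quad
   \Lambda[1]\half\sigma,\ \ldots,\ \Lambda[k]\half\sigma
\]
by keeping only the first occurrence of each set. A position $j\ge1$ is
\emph{stable} in this step if $j\le k$ and $\Lambda[j]\sigma$ has position $j$ in
$\Lambda\sigma$.
\end{definition}

Let $\Lambda_0$ be the list that enumerates $\C_0$, and let
$\Lambda_{i+1}=\Lambda_i\sigma_i$. Then $\Lambda_i$ enumerates $\C_i$. The next two
lemmas show that threads come to rest in these lists, and that there are few lists.

\begin{lemma}\label{lem:position}
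For $j\le k$, the position of $\Lambda[j]\sigma$ in $\Lambda\sigma$ is at most $j$,
with equality iff $\Lambda[0]\sigma,\ldots,\Lambda[j]\sigma$ are distinct.
Consequently, if $j$ is stable then so are $1,\ldots,j-1$, and the position of
every thread in the lists $\Lambda_i$ is eventually constant.
\end{lemma}
\begin{proof}
The position of a set in $\Lambda\sigma$ is the number of distinct sets before its
first occurrence in the displayed sequence. This gives the first claim. The
consequences follow, since a non-increasing sequence of positions is eventually
constant.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $3(n!)^2$ lists.
\end{lemma}
\begin{proof}
Given a list, order $Q$ so that all its members are initial segments. The list is
determined by this order and by the sequence $|\Lambda[1]|,\ldots,|\Lambda[k]|$ of
distinct numbers from $\{1,\ldots,n\}$. There are $n!$ orders and
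$\sum_{k=0}^n n!/(n-k)!\le 3\,n!$ such sequences.
\end{proof}

\subsection{The Automaton}

\begin{definition}\label{def:parity}
For a list $\Lambda$ and a letter $\sigma$, let
\[
  \gamma(\Lambda,\sigma)=\min\bigl(\{2j-1\mid j\ge 1\text{ is not stable}\}
     \,\cup\,\{2j\mid \Lambda[j]\text{ is green on }\sigma\}\bigr).
\]
Position $n+1$ is never stable, so $1\le\gamma(\Lambda,\sigma)\le 2n+1$. The states
of the DPW $D^C(\A)$ are the pairs $\zug{\Lambda,c}$ of a list and a priority
$c\in\{1,\ldots,2n+1\}$. The initial state is $\zug{\Lambda_0,2n+1}$, and the
$\sigma$-successor of $\zug{\Lambda,c}$ is
$\zug{\Lambda\sigma,\gamma(\Lambda,\sigma)}$.
\end{definition}

\begin{example}
For the automaton $\B$ of Example~\ref{ex:threads}, two lists are reachable:
$(\emptyset,\{q\})$ and $(\emptyset,\{p,q\},\{p\})$. The letter $b$ always leads to
the first and the letter $a$ to the second. Reading $a$ in the second list gives
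priority $4$, since positions $1$ and $2$ are stable and only $\{p\}$ is green. The
other three transitions have priority $3$.
\end{example}

\begin{theorem}\label{thm:parity}
$L(D^C(\A))=L(\A)$, and $D^C(\A)$ has at most $3(2n+1)(n!)^2=n^{O(n)}$ states. On
the same states there is an equivalent DRW with $n$ pairs.
\end{theorem}
\begin{proof}
Suppose that the least priority seen infinitely often on $w$ is $2j$. Then position
$j$ is eventually always stable, so from some level on the sets $\Lambda_i[j]$ form
a thread. This thread is green whenever the priority is $2j$.

Conversely, a thread that is green infinitely often comes to rest at some position
$j\ge1$, by Lemma~\ref{lem:position}. From then on positions $1,\ldots,j$ are
stable, so no odd priority below $2j$ occurs, while a priority of at most $2j$
occurs infinitely often. Hence $D^C(\A)$ accepts $w$.

Theorem~\ref{thm:threads} now gives $L(D^C(\A))=L(\A)$, and Lemma~\ref{lem:count}
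gives the size. For the DRW, let $G_j$ be the states of priority $2j$ and $B_j$ the
states of smaller priority, for $1\le j\le n$.
\end{proof}

\section{The Profile-Tree Construction}\label{sec:profile}

The proof of the determinization theorem is complete. The theorem of \cite{FKVW13},
however, concerns one particular automaton. In this section we prove it for that
automaton, by translating its states into lists.

\subsection{Macrostates}

We restate the definition from \cite{FKVW13}. A \emph{macrostate}
$\q=\zug{S,\preceq,l,\tl,G,B}$ consists of a set $S\subseteq Q$, a linear preorder
$\preceq$ on $S$, a map $l\colon S\to\{0,\ldots,2n\}$ that gives the classes of
$\preceq$ distinct labels, a preorder ${\tl}\subseteq{\preceq}$ with the same classes,
and two sets $G,B$ of labels. We write $\approx$ for the equivalence of $\preceq$,
and say that $r$ is \emph{higher} than $q$ if $q\prec r$. The initial macrostate
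has $S=Q^{in}$, both preorders equal to $S\times S$, all labels $0$, and
$G=B=\emptyset$.

Fix a letter $\sigma$. For $q\in S$, let $\prho(q)$ consist of those states of
$\rho(q,\sigma)$ that are not $\sigma$-successors of a higher state of $S$, and
extend $\prho$ to sets by union. The $\sigma$-successor
$\q'=\zug{S',\preceq',l',\tl',G',B'}$ of $\q$ is given by the following rules.
\begin{enumerate}
\item $S'=S\sigma$. For $q'\in\prho(q)$ and $r'\in\prho(r)$, we have
  $q'\preceq' r'$ iff either $q\prec r$, or $q\approx r$ and
  ($q'\in F\Rightarrow r'\in F$).
\item Let $\neph(q)$ be the set of $\preceq'$-minimal states of
  $\prho(\{r\mid q\tl r\})$, and let $\unc(q')=\{q\mid q'\in\neph(q)\}$. If
  $\unc(q')\ne\emptyset$, then $l'(q')=l(q)$ for a $\preceq$-minimal
  $q\in\unc(q')$. The remaining classes receive, in the order $\preceq'$, the
  smallest labels outside the range of $l$.
\item $q'\tl' r'$ iff $q'\approx' r'$, or $r'\in\prho(\{r\mid q\tl r\})$ for some
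  $q\in\unc(q')$.
\item Let $S_m=l^{-1}(m)$ and $S'_m=l'^{-1}(m)$. Then $m\in B'$ iff
  $S_m\ne\emptyset=S'_m$. Further, $m\in G'$ iff $S_m$ and $S'_m$ are nonempty, and
  $S'_m\subseteq F$ or $S'_m\cap\prho(S_m)=\emptyset$.
\end{enumerate}
The DRW $D^R(\A)$ has one pair for each label $m$. It accepts if, for some $m$, we
have $m\in G$ infinitely often and $m\in B$ finitely often. As in the count of
\cite{FKVW13}, its states are understood to be the reachable macrostates.

\subsection{Macrostates as Lists}

For a nonempty member $X$ of a list $\Lambda$, let $X^\circ$ be the largest member
that is strictly contained in $X$ and precedes $X$ in $\Lambda$. It exists, as
$\emptyset$ comes first. For members $W$ and $X$ we have
\begin{equation}\label{eq:nest}
   X^\circ\subsetneq W\subseteq X\quad\Longrightarrow\quad X^\circ\subseteq W^\circ.
\end{equation}
Indeed, by the maximality of $X^\circ$ the set $W$ does not precede $X$, so
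$X^\circ$ precedes $W$.

\begin{definition}
A list $\Lambda$ \emph{describes} $\zug{S,\preceq,l,\tl,G,B}$ if $S$ is its largest
member and, for each nonempty member $X$ and each $q\in\cell(X)$,
\[
 \text{(a) } \{r\mid q\preceq r\}=X,\qquad
 \text{(b) } \{r\mid q\tl r\}=X\sm X^\circ,\qquad
 \text{(c) } \{r\mid l(r)=l(q)\}=\cell(X).
\]
We then write $l(X)$ for the label of $\cell(X)$.
\end{definition}

A tuple described by a list meets the conditions on macrostates. The classes of
both relations are the cells, and $\tl$ is transitive by \eqref{eq:nest}.

Call a nonempty member $X$ of $\Lambda$ \emph{senior} if no earlier member has image
$X\sigma$. In particular, a senior member has a nonempty image.
Lemma~\ref{lem:step} says that labels travel along threads, and that the older
label survives when two threads meet.

\begin{lemma}\label{lem:step}
If $\Lambda$ describes $\q$, then $\Lambda\sigma$ describes the $\sigma$-successor
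$\q'$. Moreover, let $X$ be a nonempty member of $\Lambda$. If $X$ is senior then
$l'(X\sigma)=l(X)$, and otherwise $l(X)\in B'$. Finally, $l(X)\in G'$ iff $X$ is
senior and green on $\sigma$.
\end{lemma}
\begin{proof}
\emph{The first preorder.} By (a), the states higher than those of $\cell(X)$ form
the set $X^-$, so $\prho(\cell(X))=X\sigma\sm X^-\sigma$. Taking the union over
consecutive cells gives
\begin{equation}\label{eq:pruned}
   \prho(X\sm Y)=X\sigma\sm Y\sigma\qquad\text{for all members }Y\subseteq X.
\end{equation}
Rule 1 orders the sets $X\sigma\sm X^-\sigma$ as the cells were ordered. It splits
each into its accepting part $(X\half\sigma)\sm X^-\sigma$, placed higher, and the
rest. By \eqref{eq:chain}, this is (a) for $\Lambda\sigma$.

\emph{Labels and the second preorder.} Let $W$ be a nonempty member and
$q\in\cell(W)$. By (b) and \eqref{eq:pruned}, $\neph(q)$ is the lowest class of
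$W\sigma\sm W^\circ\sigma$. This is $\cell(W\sigma)$ if $W^\circ\sigma\neq W\sigma$,
and is empty otherwise. Fix a nonempty member $X'$ of $\Lambda\sigma$ and a state
$q'\in\cell(X')$. Call $W$ an \emph{uncle} if $W^\circ\sigma\subsetneq W\sigma=X'$.
Then $\unc(q')$ is the union of the cells of the uncles, and rule 3 reads
\begin{equation}\label{eq:second}
  \{r'\mid q'\tl' r'\}\;=\;\cell(X')\;\cup\bigcup_{W\text{ an uncle}}
  (X'\sm W^\circ\sigma).
\end{equation}

Suppose first that $X'$ is not an image. Then there are no uncles, and $X'$ gets a
fresh label. By \eqref{eq:chain}, the member $(X')^-$ is an image, so it precedes
$X'$ and equals $(X')^\circ$. Thus \eqref{eq:second} gives (b).

Otherwise $X'=X\sigma$ for a unique senior $X$. This $X$ is an uncle, since
$X^\circ$ precedes it. Every uncle $W$ is contained in $X$: otherwise $X$ is
strictly contained in $W$ and precedes it, so $X\subseteq W^\circ$ and
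$W^\circ\sigma=X'$. Hence $X$ has the lowest cell among the uncles, and
$l'(X')=l(X)$. Every uncle $W$ also strictly contains $X^\circ$, because
$X^\circ\sigma\subsetneq W\sigma$. So $X^\circ\subseteq W^\circ$ by \eqref{eq:nest},
and the set \eqref{eq:second} is $X'\sm X^\circ\sigma$. The members that precede
$X'$ in $\Lambda\sigma$ are the images of the members $Z$ that precede $X$. If such
an image is strictly contained in $X'$, then $Z\subsetneq X$ and so
$Z\subseteq X^\circ$. Therefore $(X')^\circ=X^\circ\sigma$, which gives (b).

We have shown that the surviving labels are exactly those of the senior members,
and that each passes to the image of its owner. All other cells get distinct fresh
labels, of which at least $n+1$ are available. This gives (c) and the claim about
$B'$.

\emph{Good labels.} Only a surviving label can be in $G'$, so let $X$ be senior. By
rule 4, $l(X)\in G'$ iff $\cell(X\sigma)$ is contained in $F$ or is disjoint from
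$X\sigma\sm X^-\sigma$. If $X$ is not green, then
$\cell(X\sigma)=X\sigma\sm(X\half\sigma)$ is a nonempty subset of
$X\sigma\sm X^-\sigma$ that avoids $F$, so neither holds. If $X$ is green, then
$X\sigma\sm X^-\sigma$ is either empty, or equal to $\cell(X\sigma)$ and contained in
$F$, so one of the two holds.
\end{proof}

We can now conclude with the main theorem of \cite{FKVW13}.

\begin{theorem}\label{thm:profile}
Let $\A$ be an NBW with $n$ states. Then $D^R(\A)$ recognizes $L(\A)$, and its
number of states is $n^{O(n)}$.
\end{theorem}
\begin{proof}
The list $\Lambda_0$ describes the initial macrostate. By Lemma~\ref{lem:step},
$\Lambda_i$ describes the $i$th macrostate of the run on $w$.

Suppose that a label $m$ is in $G$ infinitely often and in $B$ finitely often. Take
a level on which $m$ is in use and after which it is never in $B$. By
Lemma~\ref{lem:step}, from there on $m$ labels a single thread, and this thread is
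green at each step that puts $m$ into $G$. Conversely, a thread that is green
infinitely often comes to rest at some position, and is senior from then on, by
Lemma~\ref{lem:position}. It therefore keeps one label, which never again enters
$B$ and enters $G$ at each green step. By Theorem~\ref{thm:threads},
$L(D^R(\A))=L(\A)$.

A reachable macrostate is determined by a list that describes it, together with
$l$, $G$, and $B$. By Lemma~\ref{lem:count} there are at most
$3(n!)^2\,(2n+1)^n\,4^{2n+1}=n^{O(n)}$ of them.
\end{proof}

\section{Discussion}

We have reduced \buchi determinization to one statement about subset constructions,
Theorem~\ref{thm:threads}. That statement mentions no labels, ranks, or ages. These
enter only afterwards, to keep track of threads that merge, and can be handled by
positions as in Section~\ref{sec:construction} or by names as in
Section~\ref{sec:profile}.

Lemma~\ref{lem:step} also indicates where the savings come from. The classes of the
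profile tree are our cells, that is, differences of neighboring sets. A cell can
vanish while the sets on either side of it live on. Seen in the tree, a branch dies
and its label must be moved to a relative. Seen in the chain, two threads meet and
nothing moves. The second preorder of \cite{FKVW13}, which tells a label where it
may go, records for each set the largest older set inside it.

A natural next question is whether Streett automata can be determinized in the same
style, with optimal size and with every tracked set following a plain subset
construction. It would also be of interest to see whether chains shorten the
completeness proofs for the $\mu$-calculus that have a determinization construction
built into them, such as that of \cite{DKMV23}.

\begin{thebibliography}{99}

\bibitem{Buc62}
J.R. B\"uchi.
On a decision method in restricted second order arithmetic.
In \emph{Proc. 1960 Int. Congress on Logic, Methodology and Philosophy of Science},
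pages 1--11. Stanford University Press, 1962.

\bibitem{DKMV23}
M. Dekker, J. Kloibhofer, J. Marti, and Y. Venema.
Proof systems for the modal $\mu$-calculus obtained by determinizing automata.
In \emph{Proc. TABLEAUX}, 2023. arXiv:2307.06897.

\bibitem{EKRS17}
J. Esparza, J. K\v{r}et\'insk\'y, J.-F. Raskin, and S. Sickert.
From LTL and limit-deterministic B\"uchi automata to deterministic parity automata.
In \emph{Proc. TACAS}, 2017. arXiv:1701.06103.

\bibitem{FL15}
D. Fisman and Y. Lustig.
A modular approach for B\"uchi determinization.
In \emph{Proc. CONCUR}, 2015.

\bibitem{FKVW13}
S. Fogarty, O. Kupferman, M.Y. Vardi, and Th. Wilke.
Profile trees for B\"uchi word automata, with application to determinization.
In \emph{Proc. GandALF}, 2013. arXiv:1307.4471.
Journal version in \emph{Information and Computation} 245, 2015.

\bibitem{KW08}
D. K\"ahler and Th. Wilke.
Complementation, disambiguation, and determinization of B\"uchi automata unified.
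In \emph{Proc. ICALP}, 2008.

\bibitem{Lan69}
L.H. Landweber.
Decision problems for $\omega$-automata.
\emph{Mathematical Systems Theory} 3:376--384, 1969.

\bibitem{Lod99}
C. L\"oding.
Optimal bounds for transformations of $\omega$-automata.
In \emph{Proc. FSTTCS}, 1999.

\bibitem{LP19}
C. L\"oding and A. Pirogov.
Determinization of B\"uchi automata: unifying the approaches of Safra and
Muller-Schupp.
In \emph{Proc. ICALP}, 2019. arXiv:1902.02139.

\bibitem{McN66}
R. McNaughton.
Testing and generating infinite sequences by a finite automaton.
\emph{Information and Control} 9:521--530, 1966.

\bibitem{MS95}
D.E. Muller and P.E. Schupp.
Simulating alternating tree automata by nondeterministic automata: new results and
new proofs of the theorems of Rabin, McNaughton and Safra.
\emph{Theoretical Computer Science} 141:69--107, 1995.

\bibitem{Pit07}
N. Piterman.
From nondeterministic B\"uchi and Streett automata to deterministic parity automata.
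\emph{Logical Methods in Computer Science} 3(3:5), 2007.

\bibitem{RS59}
M.O. Rabin and D. Scott.
Finite automata and their decision problems.
\emph{IBM Journal of Research and Development} 3:114--125, 1959.

\bibitem{Saf88}
S. Safra.
On the complexity of $\omega$-automata.
In \emph{Proc. FOCS}, pages 319--327, 1988.

\bibitem{Sch09}
S. Schewe.
Tighter bounds for the determinisation of B\"uchi automata.
In \emph{Proc. FoSSaCS}, 2009.

\end{thebibliography}

\end{document}
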